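\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Lk}{\mathit{Lk}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{An exact Torres formula for link signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an exact formula for the multivariable signature of an arbitrary colored link near any point of the torus where some variables equal~$1$. In particular, we express the limit at~$1$ of the Levine-Tristram signature of every link in terms of Milnor invariants. We deduce a single inequality, valid for any number of variables tending to~$1$ in any manner, which contains the estimates of Cimasoni, Markiewicz and Politarczyk. When one variable tends to~$1$, this inequality is optimal unless all the other variables equal~$-1$. In that case we find a further obstruction, defined modulo~$2$, and prove that the resulting bound on the limit is optimal.
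\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background on the Levine-Tristram signature near~$1$}

We write $\sigma(H)$ and $\eta(H)$ for the signature and nullity of a Hermitian matrix or form~$H$. Let $L=K_1\cup\dots\cup K_m$ be an oriented link in $S^3$ with Seifert matrix~$V$. For $\omega\in S^1\setminus\{1\}$, the Levine-Tristram signature $\sigma_L(\omega)$ and nullity $\eta_L(\omega)$ are those of $(1-\omega)V+(1-\overline\omega)V^T$. This matrix vanishes at $\omega=1$, and the classical information on the limit of $\sigma_L$ there is that its absolute value is at most $m-1$, see~\cite{GL}.

Let $\Lk_L$ be the symmetric matrix with off-diagonal entries $\lk(K_i,K_j)$ and vanishing row sums. Borodzik and Zarzycki~\cite{BZ} showed that the limit is $\sigma(\Lk_L)$ if the Alexander polynomial $\Delta_L(t)$ has the smallest possible order at $t=1$, namely $m-1$. Cimasoni, Markiewicz and Politarczyk~\cite[Theorem~1.1]{CMP} extended this to the inequality
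\begin{equation}\label{eq:CMP1}
\Big|\lim_{\omega\to1}\sigma_L(\omega)-\sigma(\Lk_L)\Big|\le\eta(\Lk_L)-1-\rank A(L),
\end{equation}
where $A(L)$ is the Alexander module. When the right-hand side is positive, the limit is left undetermined.

\subsection{Results on the Levine-Tristram signature}

Present $L$ as the closure of a string link~$T$. Let $\mu_T(i_1\dots i_pj)$ be its Milnor invariants~\cite{Mil}, with the conventions of Section~\ref{sub:Milnor}, and set $l_j=\lk(K_j,L\setminus K_j)$. Consider the $m\times m$ matrix of power series
\begin{equation}\label{eq:Milnor}
\Lambda_T(t)_{jk}=\sum_{p\ge0}\ \sum_{i_1,\dots,i_p}\mu_T(i_1\dots i_p\,k\,j)\,(t-1)^p-\delta_{jk}\frac{t^{l_j}-1}{t-1}.
\end{equation}
Its constant term is $\Lk_L$. For an arbitrary complex square matrix $\Lambda$, let $\sigma(\Lambda)$ be the number of eigenvalues with positive real part minus the number with negative real part, counted with multiplicity.

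\begin{theorem}\label{thm:LT}
For every oriented link $L$ and every $\omega\in S^1\setminus\{1\}$ close enough to~$1$, the series $\Lambda_T(\omega)$ converges, and
\[
\sigma_L(\omega)=\sigma(\Lambda_T(\omega)),\qquad \eta_L(\omega)=\dim\ker\Lambda_T(\omega)-1 .
\]
\end{theorem}

This is a counterpart for the signature of Levine's factorization of the Conway polynomial~\cite{Lev}, which involves a determinant of Milnor invariants. The case $q=0$ of the next statement corresponds to the theorem of Borodzik and Zarzycki.

\begin{corollary}\label{cor:finite}
Suppose that $\Delta_L(t)$ is non-zero and has order $m-1+q$ at $t=1$. If a string link has the same Milnor invariants of length at most $q+2$ as~$T$, then the signature of its closure has the same limit at~$1$ as~$\sigma_L$.
\end{corollary}

\subsection{Background and questions on the multivariable signature}

Let $L=L_1\cup\dots\cup L_\mu$ be a $\mu$-colored link. We call it \emph{ordered} if each $L_i$ is a knot. Its signature $\sigma_L$ and nullity $\eta_L$, in the sense of Cimasoni and Florens~\cite{CF}, are functions on the subset $\T^\mu_*=(S^1\setminus\{1\})^\mu$ of the torus~$\T^\mu$.

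The main results of~\cite{CMP} are two estimates for the limits of $\sigma_L(\omega_1,\omega')$ as $\omega_1$ tends to~$1$ from above or from below, written $\omega_1\to1^\pm$. Set $L'=L\setminus L_1$. The first estimate~\cite[Theorem~1.8]{CMP} concerns ordered links, and reads
\begin{equation}\label{eq:CMP2}
\Big|\lim_{\omega_1\to1^\pm}\sigma_L(\omega_1,\omega')-\sigma_{L'}(\omega')\mp\rho_\ell(\omega')\Big|\le\eta_{L'}(\omega')+\tau_\ell(\omega')-\rank A(L).
\end{equation}
Here $\rho_\ell$ is an explicit function determined by the linking numbers, and $\tau_\ell(\omega')$ is $1$ if $\prod_{j\ge2}\omega_j^{\lk(L_1,L_j)}=1$ and $0$ otherwise. The second~\cite[Theorem~1.6]{CMP} assumes that $L_1$ is a knot. It improves on~\eqref{eq:CMP2} when all the linking numbers of $L_1$ vanish, by means of the slope of Degtyarev, Florens and Lecuona~\cite{DFL}, and it is weaker when they are large. The extended signature used in its proof has since been studied by Cimasoni, Ferretti and Popova~\cite{CFP}, who show that it is locally constant away from the zeros of a multivariable Hosokawa polynomial.

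These results suggest three questions.

\begin{question}\label{q1}
Can the estimates be replaced by an equality?
\end{question}

\begin{question}\label{q2}
Is there one estimate which contains both, and which covers all colored links and any number of variables tending to~$1$?
\end{question}

\begin{question}\label{q3}
What is the optimal estimate?
\end{question}

\subsection{Results on the multivariable signature}\label{sub:results}

The following notation is used throughout. Let $X_L$ be the exterior of~$L$. For a component $K$, let $m_K$ and $\ell_K$ be its meridian and zero-framed longitude, joined to the base point by the same path. We view $\omega\in\T^\mu$ as the character of $\pi_1(X_L)$ sending the meridians of $L_i$ to~$\omega_i$.

Fix any $\zeta\in\T^\mu$. Set $I=\{i\mid\zeta_i=1\}$, $J=\bigcup_{i\in I}L_i$ and $L'=L\setminus J$, and let $\zeta'=(\zeta_j)_{j\notin I}$. If $L'$ is empty, its signature is zero. A component $K\subset J$ is \emph{resonant} if $\zeta(\ell_K)=1$. Put $[e^{2\pi ix}]=1-2x$ for $0<x<1$ and $[1]=0$. For $K\subset J$, define the integer
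\[
\rho_K=\sum_{j\notin I}\lk(K,L_j)\,[\zeta_j]-[\zeta(\ell_K)].
\]
For $\omega\in\T^\mu_*$ close to $\zeta$, write $\epsilon_i=\sgn\im\omega_i$ and
\[
\rho(\omega)=\sum_{i\in I}\epsilon_i\sum_{K\subset L_i}\rho_K+\sum_{i,j\in I,\ i<j}\epsilon_i\epsilon_j\lk(L_i,L_j).
\]

Our answer to Question~\ref{q1} is as follows; see Theorem~\ref{thm:exact} for the full statement.

\begin{theorem}\label{thm:intro-exact}
For every colored link $L$, every $\zeta\in\T^\mu$ and all $\omega\in\T^\mu_*$ close enough to~$\zeta$,
\[
\sigma_L(\omega)=\sigma_{L'}(\zeta')+\rho(\omega)+\sigma(Q_\omega),\qquad\eta_L(\omega)=\eta(Q_\omega)-1 .
\]
Here $Q_\omega$ is the explicit Hermitian form~\eqref{eq:Q}. Its dimension is the number of resonant components, plus $\eta_{L'}(\zeta')+1$ if $L'$ is not empty.
\end{theorem}

If $L'$ is empty or $\Delta_{L'}(\zeta')\ne0$, then $Q_\omega$ can be replaced by a matrix of Fox derivatives of the resonant longitudes (Corollary~\ref{cor:Lambda}). Theorem~\ref{thm:LT} is a special case.

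We turn to Question~\ref{q2}. For a connected space $X$ and a character $\omega$ of $\pi_1(X)$, let $Z_\omega(X)$ be the space of \emph{cocycles}, that is, of maps $u\colon\pi_1(X)\to\C$ with $u(gh)=u(g)+\omega(g)u(h)$. The way in which $\omega$ approaches $\zeta$ is recorded by the ratios
\[
r_K(\omega)=-\frac{\arg\omega(\ell_K)}{\arg\omega(m_K)}\qquad(K\text{ resonant}),
\]
with both arguments taken close to~$0$. Given a family $r=(r_K)$ in $[-\infty,\infty]$, let $Z_r$ be the space of $u\in Z_\zeta(X_L)$ such that $u(m_K)=0$ whenever $r_K$ is infinite. It carries the Hermitian \emph{slope form}
\[
S_r(u,v)=\sum_{r_K\text{ finite}}\big(u(\ell_K)+r_Ku(m_K)\big)\,\overline{v(m_K)}.
\]
Set
\begin{align*}
s_r&=\sigma(S_r)+\sum_{r_K\text{ infinite}}\sgn r_K,\\
\nu_r&=\dim\{u\in Z_r\mid u(\ell_K)+r_Ku(m_K)=0\text{ whenever $r_K$ is finite}\}-1 .
\end{align*}

\begin{theorem}\label{thm:ineq}
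Let $L$ be any colored link. Let $\omega\in\T^\mu_*$ run through a sequence tending to $\zeta\in\T^\mu$, along which $r_K(\omega)\to r_K\in[-\infty,\infty]$ for each resonant~$K$. Then, for all but finitely many terms,
\[
\big|\sigma_L(\omega)-\sigma_{L'}(\zeta')-\rho(\omega)-s_r\big|\le\nu_r-\eta_L(\omega),
\]
and the two sides have the same parity.
\end{theorem}

Every sequence tending to $\zeta$ has a subsequence of this kind. The theorem contains~\eqref{eq:CMP1}, \eqref{eq:CMP2} and~\cite[Theorem~1.6]{CMP}, see Section~\ref{sub:compare}.

For Question~\ref{q3}, we fix $\omega'\in\T^{\mu-1}_*$, with $\mu\ge1$, and let $\omega=(\omega_1,\omega')$ tend to $\zeta=(1,\omega')$. The sublink $L_1$ may have any number of components. Then $r_K=-\lk(K,L_1\setminus K)$, and we write $s$ and $\nu$ for $s_r$ and~$\nu_r$. Set
\[
\delta^\pm(L)=\lim_{\omega_1\to1^\pm}\big(\sigma_L(\omega)-\sigma_{L'}(\omega')-\rho(\omega)-s\big),\qquad e(L)=\lim_{\omega_1\to1}\eta_L(\omega).
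\]
Call $\omega'$ \emph{exceptional} if $\mu\ge2$ and $\omega'=(-1,\dots,-1)$. In that case, let $\kappa$ be the rank of the alternating form over $\Z/2$ given in Definition~\ref{def:kappa}. In all other cases, let $\kappa=0$.

\begin{theorem}\label{thm:optimal}
For every colored link $L$ and every $\omega'\in\T^{\mu-1}_*$,
\[
|\delta^\pm(L)|+e(L)\le\nu-\kappa\qquad\text{and}\qquad\delta^\pm(L)+e(L)\equiv\nu\pmod2 .
\]
Conversely, let $\delta$ and $e\ge0$ be integers with $|\delta|+e\le\nu-\kappa$ and $\delta+e\equiv\nu\pmod 2$. Assume that $e\le e(L)$ if $\mu\ge2$, and that $e=0$ if $\omega'$ is exceptional. Then there is a colored link $\widetilde L=\widetilde L_1\cup L'$, with the same linking numbers and the same $s$, $\nu$ and $\kappa$ as~$L$, such that $\delta^+(\widetilde L)=\delta$ and $e(\widetilde L)=e$. The same holds with $\delta^-$ in place of~$\delta^+$.
\end{theorem}

Thus, among the links sharing these data with a given~$L$, the values of $\delta^+$ are exactly $\kappa-\nu,\kappa-\nu+2,\dots,\nu-\kappa$. The term $\kappa$ can reduce an arbitrarily large bound in~\eqref{eq:CMP2} to zero (Example~\ref{ex:kappa}). Note that optimality is claimed only when one variable tends to~$1$. Also, at the exceptional point we do not determine which pairs $(\delta,e)$ with $e>0$ occur.

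\medskip

The proof of Theorem~\ref{thm:intro-exact} cuts $L$ open into a suitable tangle, and adds an axis whose variable is~$-1$. This removes every degeneracy at~$\zeta$, so that the generic case of~\eqref{eq:CMP2}, which we quote from~\cite{CMP}, applies. The effect of the axis is a Maslov index. Several ingredients have a history. The unitarity of the Gassner representation of string links is due to Kirk, Livingston and Wang~\cite{KLW}. The use of Maslov indices for signatures of braids and tangles comes from~\cite{GG,CC}, see also~\cite{Mer,DFL}. The order-by-order analysis of signature jumps follows Farber and Levine~\cite{FL}. For knots, Yanagida~\cite{Yan} computes jumps away from~$1$ from the derivative of the Burau matrix, which is close to the case $I=\emptyset$ of our formula.

\subsection*{Organisation of the article}
Section~\ref{sec:prelim} gathers background material and defines~$Q_\omega$. Section~\ref{sec:exact} proves Theorem~\ref{thm:intro-exact}, and then Theorem~\ref{thm:LT} and Corollary~\ref{cor:finite}. Section~\ref{sec:limits} proves Theorem~\ref{thm:ineq} and compares it with the earlier estimates. Section~\ref{sec:optimal} proves Theorem~\ref{thm:optimal}.

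\section{Background and preliminaries}\label{sec:prelim}

This section contains some linear algebra, the facts on signatures that we quote, and the description of cocycles on tangle exteriors.

\subsection{Hermitian matrices}

\begin{lemma}\label{lem:lin}
Let $H$ be a Hermitian matrix.
\begin{enumerate}
\item If $\widetilde H$ is Hermitian and close enough to $H$, then $|\sigma(\widetilde H)-\sigma(H)|\le\eta(H)-\eta(\widetilde H)$, and the two sides have the same parity.
\item If $W$ is an isotropic subspace, then $\sigma(H)=\sigma(H|_{W^\perp})$.
\item An analytic family $H(\theta)$ of Hermitian matrices is congruent, for small real~$\theta$, to $H_0(\theta)\oplus\theta H_1(\theta)$, where $H_0$ and $H_1$ are analytic, $H_0(0)$ is invertible, and $H_1(0)$ is the restriction of the derivative $\dot H(0)$ to $\ker H(0)$. Adding $\theta^2G+O(\theta^3)$ to $H(\theta)$ adds $\theta\,G|_{\ker H(0)}+O(\theta^2)$ to $H_1(\theta)$.
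\item If $U+U^*$ is positive definite, then $\sigma(UH)=\sigma(H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the non-zero eigenvalues of $H$ keep their signs. For (2), divide by the kernel of $H$; the resulting form is the sum of $W^\perp/W$ and a hyperbolic form. For (3), write $H(\theta)=\left(\begin{smallmatrix}H_0&H_{01}\\H_{01}^*&H_{11}\end{smallmatrix}\right)$, where the second block corresponds to $\ker H(0)$. Then $H_{01}$ and $H_{11}$ are $O(\theta)$, and we take for $\theta H_1$ the Schur complement $H_{11}-H_{01}^*H_0^{-1}H_{01}$.

Statement (4) is a classical inertia theorem, see~\cite{OS}. If $UHx=i\lambda x$ with $\lambda$ real and $x\ne0$, then $(Hx)^*U(Hx)$ is purely imaginary, so $Hx=0$ and $\lambda=0$. Likewise $HUHx=0$ implies $Hx=0$, so the eigenvalue $0$ of $UH$ has algebraic multiplicity $\eta(H)$. Hence no eigenvalue crosses the imaginary axis when $U$ is deformed linearly to the identity.
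\end{proof}

\subsection{Signature and nullity of colored links}

We use the following facts, in which $\omega\in\T^\mu_*$.
\begin{itemize}
\item[(F1)] We have $\eta_L(\omega)=\dim H^1(X_L;\C^\omega)=\dim Z_\omega(X_L)-1$. Moreover, $\sigma_L(\omega)$ is the $\C^\omega$-twisted signature of the exterior of any bounding surface for~$L$. This means a union of properly embedded oriented surfaces in $B^4$, bounded by the~$L_i$ and meeting transversally in double points~\cite[Proposition~1.1 and Section~3]{CNT}.
\item[(F2)] The nullity $\eta_L(\omega)$ vanishes if and only if $\Delta_L(\omega)\ne0$, and $\sigma_L$ is locally constant at such points~\cite[Section~4]{CF}.
\item[(F3)] If $\omega_i=\omega_j$, merging the colors $i$ and $j$ subtracts $\lk(L_i,L_j)$ from the signature and preserves the nullity. Adding a split unknot preserves the signature~\cite[Section~2]{CF}.
\item[(F4)] If $L$ is ordered and $\mu\ge3$, then $\Delta_L(1,t_2,\dots,t_\mu)$ equals $\big(\prod_{j\ge2}t_j^{\lk(L_1,L_j)}-1\big)\Delta_{L\setminus L_1}$ up to a unit~\cite{Tor}.
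\item[(F5)] If $L$ is ordered, $\mu\ge2$ and $\Delta_L(1,\omega')\ne0$, where $\omega=(\omega_1,\omega')$, then
\[
\lim_{\omega_1\to1^\pm}\sigma_L(\omega)=\sigma_{L\setminus L_1}(\omega')\pm\Big(\sum_{j\ge2}\lk(L_1,L_j)[\omega_j]-[\omega(\ell_{L_1})]\Big).
\]
\end{itemize}
The last fact is~\cite[Corollary~1.9]{CMP}. There, $\rho_\ell$ is defined as a sum $\sum_j\rho(z_j,z_{j+1}\cdots z_n)$, where $z_1,\dots,z_n$ lists each $\omega_i^{\sgn\lk(L_1,L_i)}$ exactly $|\lk(L_1,L_i)|$ times. The summand is
\[
\rho(z,z')=\sgn\big(i(zz'-1)(\overline z-1)(\overline{z'}-1)\big)=[z]+[z']-[zz'],
\]
so the sum telescopes to the expression in (F5).

\begin{lemma}\label{lem:generic}
Suppose that $L$ is ordered, that no component is resonant, and that $L'$ has at least two components and satisfies $\eta_{L'}(\zeta')=0$. Then $\sigma_L(\omega)=\sigma_{L'}(\zeta')+\rho(\omega)$ for all $\omega\in\T^\mu_*$ close enough to~$\zeta$.
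\end{lemma}

\begin{proof}
By (F2) and repeated use of (F4), we have $\Delta_L(\zeta)\ne0$. So near $\zeta$, the signature only depends on the signs $(\epsilon_i)_{i\in I}$. This settles the case $I=\emptyset$. Otherwise, say $1\in I$. By (F5),
\[
\sigma_L(\omega)=\sigma_{L\setminus L_1}(\omega_2,\dots,\omega_\mu)+\epsilon_1\Big(\sum_{j\ge2}\lk(L_1,L_j)[\omega_j]-[\omega(\ell_{L_1})]\Big).
\]
Let $\omega$ tend to $\zeta$ with fixed signs. Then $[\omega_j]\to\epsilon_j$ for $j\in I$, and $[\,\cdot\,]$ is continuous away from~$1$. The bracket therefore tends to $\rho_{L_1}+\sum_{j\in I\setminus\{1\}}\epsilon_j\lk(L_1,L_j)$, and we conclude by induction on~$|I|$.
\end{proof}

\subsection{Cocycles on tangle exteriors}\label{sub:tangles}

A \emph{tangle} $T\subset D^2\times[0,1]$ consists of $N$ arcs, oriented from the bottom to the top, and possibly of closed components. We require the colored endpoints at the bottom and at the top to agree, so that $T$ has a closure~$L$. The exterior $X_T$ is based along a vertical segment of $\partial D^2\times[0,1]$. Let $x_1,\dots,x_N$ be standard positive meridians in the bottom punctured disk, numbered so that $x_1\cdots x_N$ is the boundary loop. Let $y_1,\dots,y_N$ be the same loops at the top. Then $x_1\cdots x_N=y_1\cdots y_N$, and $\pi_1(X_L)$ is the quotient of $\pi_1(X_T)$ by the relations $x_j=y_j$.

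For $\omega\in\T^\mu$, set $t_j=\omega(x_j)$ and $c_j=t_1\cdots t_{j-1}$. Define four linear maps $Z_\omega(X_T)\to\C^N$ by
\[
a_j(u)=c_j\,u(x_j),\qquad a'_j(u)=c_j\,u(y_j),\qquad d=a-a',\qquad w=\tfrac12(a+a').
\]
Then $\sum_jd_j=0$ and $Z_\omega(X_L)=\ker d$. This kernel always contains the coboundary $\beta(g)=\omega(g)-1$. For $\omega\in\T^\mu_*$, the sesquilinear form
\[
B(a,b)=\sum_{i<j}a_i\overline b_j+\sum_j\frac{a_j\overline b_j}{1-t_j}
\]
on $\C^N$ is triangular and non-degenerate. We define a form on $Z_\omega(X_T)$ by
\begin{equation}\label{eq:Q}
Q_\omega(u,v)=B(d(u),w(v)).
\end{equation}

To interpret it, let $T^+$ be $T$ together with a split vertical strand in position $N+1$. This strand has a new color, whose variable $t_{N+1}\ne1$ is chosen so that $t_1\cdots t_{N+1}\ne1$. Let $D^+$ be the disk with $N+1$ punctures. Every twisted class on $D^+$ or on $X_{T^+}$ has a unique cocycle with $u(x_{N+1})=0$. This identifies $H^1(X_{T^+};\C^\omega)$ with $Z_\omega(X_T)$, and $H^1(D^+;\C^\omega)$ with~$\C^N$, in such a way that $a$ and $a'$ are the two restriction maps. The boundary of $D^+$ is acyclic, so the cup product is a non-degenerate skew-Hermitian form $\langle\,,\rangle$ on~$\C^N$. The next lemma is a version of the unitarity of the Gassner representation~\cite{KLW}.

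\begin{lemma}\label{lem:Green}
Let $\omega\in\T^\mu_*$. For the appropriate orientation of~$D^2$,
\[
\langle a,b\rangle=B(a,b)+\frac{(\sum_ja_j)(\sum_j\overline b_j)}{t_1\cdots t_{N+1}-1}.
\]
For $u,v\in Z_\omega(X_T)$, we have $B(a(u),a(v))=B(a'(u),a'(v))$ and $Q_\omega(u,v)=\langle d(u),w(v)\rangle$. The form $Q_\omega$ is Hermitian.
\end{lemma}

\begin{proof}
View $D^+$ as a sphere with $N+2$ punctures, where $t_{N+2}=(t_1\cdots t_{N+1})^{-1}$. Extend $a$ by $a_{N+1}=0$ and $a_{N+2}=-\sum_{j\le N}a_j$, and similarly for~$b$. Cut the sphere along arcs from the base point to the punctures. On the resulting disk, the two classes are represented by the differentials of functions $f$ and $g$ which are constant near each puncture. The values of $f$ at the successive copies of the base point are the sums $a_1+\dots+a_j$. Its values on the two sides of the $j$th cut differ by an affine map with linear part~$t_j$. Near the $j$th puncture, $f$ equals the fixed point of this map, namely
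\[
f_j=a_1+\dots+a_{j-1}+\frac{a_j}{1-t_j}.
\]
By Stokes' theorem, the cup product is $\oint f\,\mathrm d\overline g$. The integrals of $(f-f_j)\,\mathrm d\overline g$ along the two sides of the $j$th cut cancel. What remains is $\sum_{j\le N+2}f_j\overline b_j$, which is the stated formula.

The cup product of two classes extending over $X_{T^+}$ vanishes on $[\partial X_{T^+}]$. Apart from the two copies of $D^+$, this boundary consists of acyclic annuli and tori. Hence the left-hand side of the identity
\begin{equation}\label{eq:polar}
\langle a(u),a(v)\rangle-\langle a'(u),a'(v)\rangle=\langle d(u),w(v)\rangle-\overline{\langle d(v),w(u)\rangle}
\end{equation}
is zero. Since $\sum_jd_j=0$, the remaining claims follow.
\end{proof}

\section{The exact Torres formula}\label{sec:exact}

We first choose the tangle and state the main result. We then prove it, and finally express it in terms of longitudes.

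\subsection{Adapted tangles and the main result}

Let $K_1,\dots,K_n$ be the resonant components, and let $n'=\dim Z_{\zeta'}(X_{L'})$. Thus $n'=\eta_{L'}(\zeta')+1$, unless $L'$ is empty, in which case $n'=0$.

\begin{definition}
A tangle $T$ with closure $L$ and $N=n+n'$ arcs is \emph{adapted to}~$\zeta$ if
\begin{enumerate}
\item $x_j$ is a meridian of $K_j$ for $j\le n$, and a meridian of $L'$ for $j>n$;
\item evaluation at $x_{n+1},\dots,x_N$ is an isomorphism $Z_{\zeta'}(X_{L'})\to\C^{n'}$.
\end{enumerate}
\end{definition}

Adapted tangles exist. Indeed, $\pi_1(X_{L'})$ is generated by meridians, so some $n'$ of them satisfy~(2). Represent these, and meridians of $K_1,\dots,K_n$, by small disks joined to the base point by disjoint bands. This gives a disk meeting $L$ positively in $N$ points, and the complement of a bicollar of this disk is the required cylinder.

The non-resonant components of $J$ are closed components of~$T$. If $\zeta=(1,\dots,1)$, an adapted tangle is simply a string link with closure~$L$. We write $T'\subset T$ for the tangle with closure~$L'$.

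\begin{theorem}\label{thm:exact}
Let $T$ be adapted to $\zeta$, and let $Q_\omega$ be given by~\eqref{eq:Q}. For all $\omega\in\T^\mu_*$ close enough to $\zeta$, the space $Z_\omega(X_T)$ has dimension~$N$, and
\[
\sigma_L(\omega)=\sigma_{L'}(\zeta')+\rho(\omega)+\sigma(Q_\omega),\qquad\eta_L(\omega)=\eta(Q_\omega)-1 .
\]
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:exact}}

For $j\le n$, let $\ell_j\in\pi_1(X_T)$ be the zero-framed longitude of the $j$th arc. It runs along the bottom disk, up the arc, and back along the top disk, so that $x_j\ell_j=\ell_jy_j$. Setting $z_j=\omega(\ell_j)$ and applying $u\in Z_\omega(X_T)$, we get
\begin{equation}\label{eq:long}
a_j(u)-z_j\,a'_j(u)=(1-t_j)\,c_j\,u(\ell_j)\qquad(j\le n).
\end{equation}
At $\omega=\zeta$ we have $t_j=z_j=c_j=1$, so $d_j(u)=0$ and $w_j(u)=u(x_j)$ for $j\le n$.

\begin{lemma}\label{lem:adapted}
\begin{enumerate}
\item The cocycles $u\in Z_\zeta(X_T)$ with $u(x_j)=0$ for all $j\le n$ form the subspace $Z_{\zeta'}(X_{T'})$, and this subspace equals $Z_{\zeta'}(X_{L'})$.
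\item For $\omega\in\T^\mu$ close to $\zeta$, the maps $a,w\colon Z_\omega(X_T)\to\C^N$ are isomorphisms. If $a(u)$ or $w(u)$ is prescribed, then each value $u(g)$ is a rational function of $\omega$ which is regular at~$\zeta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $K\subset J$ be non-resonant. Since $m_K$ and $\ell_K$ commute and $\zeta(m_K)=1$, every $u\in Z_\zeta(X_T)$ satisfies $(\zeta(\ell_K)-1)u(m_K)=0$, so $u(m_K)=0$. A cocycle vanishing on $x_1,\dots,x_n$ therefore vanishes on all meridians of~$J$, and descends to $\pi_1(X_{T'})$. The converse is clear.

Now let $u\in Z_{\zeta'}(X_{T'})$ and $v\in Z_{\zeta'}(X_{L'})$. Lemma~\ref{lem:Green} for $T'$ gives $B'(d(u),a(v))=0$, where $B'$ is the form $B$ of~$T'$. As $a(v)$ is arbitrary in $\C^{n'}$, we get $d(u)=0$.

(2) At $\omega=\zeta$, if $a(u)=0$ or $w(u)=0$, then $u\in Z_{\zeta'}(X_{L'})$ by~(1). Hence $a(u)=w(u)=0$, and $u=0$ because $T$ is adapted. The group $\pi_1(X_T)$ has a Wirtinger presentation with $N$ more generators than relations. So prescribing $a(u)$ or $w(u)$ gives a square linear system, whose coefficients are Laurent polynomials in~$\omega$. We have just seen that it is invertible at~$\zeta$.
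\end{proof}

Unless stated otherwise, we use $w$ to regard $Q_\omega$ as an $N\times N$ matrix. Its singular part is explicit. For $j\le n$, write $t_j=e^{i\theta_j}$ and $z_j=e^{i\lambda_j}$ with $\theta_j$ and $\lambda_j$ small, and set
\[
R_j(\omega)=-\frac{\tan(\lambda_j/2)}{\tan(\theta_j/2)} .
\]

\begin{lemma}\label{lem:asymp}
We have $Q_\omega=\operatorname{diag}(R_1(\omega),\dots,R_n(\omega),0,\dots,0)+P_\omega$, where $P_\omega$ extends to a real-analytic family of Hermitian matrices on a neighborhood of $\zeta$ in~$\T^\mu$. For $u,v\in Z_\zeta(X_T)$,
\[
P_\zeta(u,v)=\sum_{j\le n}u(\ell_j)\,\overline{v(x_j)}+B'(d(u),w(v)),
\]
where $B'$ is applied to the last $n'$ coordinates.
\end{lemma}

\begin{proof}
The only terms of~\eqref{eq:Q} which are not visibly regular at $\zeta$ are $d_j(u)\overline{w_j(v)}/(1-t_j)$ for $j\le n$. Substituting $a=w+d/2$ and $a'=w-d/2$ in~\eqref{eq:long} gives
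\[
\frac{d_j(u)}{1-t_j}=\frac{2c_j\,u(\ell_j)}{1+z_j}-\frac{2(1-z_j)\,w_j(u)}{(1+z_j)(1-t_j)}=\frac{2c_j\,u(\ell_j)}{1+z_j}+\Big(R_j(\omega)+i\tan\frac{\lambda_j}2\Big)w_j(u).
\]
This proves the first claim. The value at $\zeta$ follows, since $d_j=0$ there for $j\le n$.
\end{proof}

Let $E$ be the trivial tangle with $N+1$ strands, and let $E_C$ be its union with a horizontal circle $C$ enclosing all the strands. The axis $C$ gets a new color. Let $L^*$ be the closure of the product of $T^+$ and $E_C$, and put $\omega^*=(\omega,t_{N+1},-1)$.

\begin{lemma}\label{lem:axis}
There is a universal sign $\varsigma=\pm1$ such that $\sigma_L(\omega)=\sigma_{L^*}(\omega^*)+\varsigma\,\sigma(Q_\omega)$ for every tangle $T$ with closure $L$ and every $\omega\in\T^\mu_*$.
\end{lemma}

\begin{proof}
Two tangles with the same boundary give a link in $S^3$, obtained by gluing one cylinder to the other with reversed orientations. The pair $(T^+,E)$ gives the split union of $L$ and an unknot, with signature $\sigma_L(\omega)$. The pair $(E,E_C)$ gives an unknot together with $N+1$ of its meridians. As an ordered link, this bounds a contractible C-complex, so its signature vanishes; by (F3), the same holds for the given coloring. The pair $(T^+,E_C)$ gives $L^*$, for a suitable orientation of~$C$.

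Choose bounding surfaces for the first two links, and glue the two $4$-balls along the cylinder containing~$E$. The result is a bounding surface for $L^*$, whose exterior is the union of the two exteriors along~$X_E$. We apply (F1) and Wall's non-additivity theorem~\cite{Wal}, in the twisted form recalled in~\cite[Section~2.4]{CMP}. The boundaries of the tubular neighborhoods of the surfaces and of the tangles are acyclic, since every meridian acts non-trivially. By Poincar\'e duality, $\sigma_{L^*}(\omega^*)-\sigma_L(\omega)$ is therefore the Maslov index of the images of $H^1(X_{E_C})$, $H^1(X_E)$ and $H^1(X_{T^+})$ in
\[
\big(\C^N\oplus\C^N,\ \langle\,,\rangle\oplus-\langle\,,\rangle\big),
\]
up to a sign which only depends on orientation conventions.

The Lagrangian of $E$ is the diagonal. In $X_{E_C}$, the top meridians are the conjugates of the bottom ones by a single meridian of~$C$. This conjugation acts on twisted cohomology by~$-1$, so the Lagrangian of $E_C$ is the antidiagonal. The Lagrangian of $T^+$ consists of the vectors
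\[
(a(u),a'(u))=(w(u),w(u))+\tfrac12(d(u),-d(u)).
\]
By definition, the Maslov index is the signature of the form obtained by pairing the diagonal part of one such vector with another such vector. This form is $\langle w(u),d(v)\rangle=-Q_\omega(u,v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Since $B$ is non-degenerate and $w$ is an isomorphism, the kernel of $Q_\omega$ is $\ker d=Z_\omega(X_L)$. The formula for the nullity follows from~(F1).

For the signature, (F3) allows us to assume that $L$ is ordered: merging two colors changes both sides by the same linking number. Choose $t_{N+1}$ for $\omega=\zeta$; it then serves for all nearby~$\omega$. Let $(L')^*=L^*\setminus J$, which is the link obtained from $T'$ by the construction above. By Lemma~\ref{lem:adapted}(1), the form~\eqref{eq:Q} of $T'$ vanishes at~$\zeta'$. So Lemma~\ref{lem:axis} gives
\[
\sigma_{(L')^*}((\zeta')^*)=\sigma_{L'}(\zeta').
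\]

We claim that $(L')^*$ has nullity zero at $(\zeta')^*$. Represent a twisted class by a cocycle $u$ with $u(x_{N+1})=0$. Its restriction to $T'$ satisfies $a'(u)=a(u)$ by Lemma~\ref{lem:adapted}(1), while the axis imposes $a'(u)=-a(u)$. Hence $a(u)=0$, and $u$ vanishes on the group of~$(T')^+$. The group of $(L')^*$ is generated by the image of this group and by a meridian $m_C$ commuting with the boundary loop of the disk. That loop has non-trivial character, so $u(m_C)=0$. This proves the claim.

In $L^*$, the longitudes of $K_1,\dots,K_n$ have character $-1$ at~$\zeta^*$, because these components link $C$ once. The other components of $J$ do not link~$C$. So no component of $L^*$ is resonant. Since $[-1]=[1]=0$, the function $\rho$ is the same for $L^*$ as for~$L$. Lemmas~\ref{lem:generic} and~\ref{lem:axis} now yield
\[
\sigma_L(\omega)=\sigma_{L'}(\zeta')+\rho(\omega)+\varsigma\,\sigma(Q_\omega).
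\]

To find $\varsigma$, take the positive Hopf link with one color, and $\zeta=1$. Its two-variable signature vanishes, so $\sigma_L=-1$ by (F3). By Lemma~\ref{lem:asymp}, the matrix $Q_\omega$ tends to $\left(\begin{smallmatrix}-1&1\\1&-1\end{smallmatrix}\right)$, and it has $\beta\neq0$ in its kernel. Thus $\sigma(Q_\omega)=-1$ and $\varsigma=1$.
\end{proof}

\subsection{Longitudes and Milnor invariants}\label{sub:Milnor}

Suppose that $n'\le1$, which means that $L'$ is empty or $\Delta_{L'}(\zeta')\ne0$. A cocycle $u\in Z_\omega(X_T)$ with $u(x_j)=0$ for $j>n$ is determined by the vector $\mathbf u=(u(x_1),\dots,u(x_n))$, which is arbitrary. Define an $n\times n$ matrix $\Lambda_\omega$ by
\[
(\Lambda_\omega\mathbf u)_j=u(\ell_j)-\frac{z_j-1}{t_j-1}\,u(x_j).
\]

\begin{corollary}\label{cor:Lambda}
If $L'$ is empty or $\Delta_{L'}(\zeta')\ne0$, then $\sigma_L(\omega)=\sigma_{L'}(\zeta')+\rho(\omega)+\sigma(\Lambda_\omega)$ for all $\omega\in\T^\mu_*$ close enough to~$\zeta$.
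\end{corollary}

\begin{proof}
If $n'=1$, the cocycles above form a complement to $\beta\in\ker Q_\omega$. So in both cases we may restrict $Q_\omega$ to them. Equation~\eqref{eq:long} reads
\begin{equation}\label{eq:dLambda}
d_j(u)=(1-t_j)\,c_jz_j^{-1}(\Lambda_\omega\mathbf u)_j\qquad(j\le n),
\end{equation}
and $d_{n+1}=-\sum_{j\le n}d_j$ if $n'=1$. Substituting in~\eqref{eq:Q} gives $Q_\omega(u,v)=\mathbf v^*U_\omega\Lambda_\omega\mathbf u$ for a matrix~$U_\omega$. The terms $d_j\overline w_j/(1-t_j)$ with $j\le n$ contribute to $U_\omega$ a matrix tending to the identity as $\omega\to\zeta$. All other terms retain a factor $1-t_j$ with $j\le n$. So $U_\omega$ tends to the identity, and $\sigma(\Lambda_\omega)=\sigma(Q_\omega)$ by Lemma~\ref{lem:lin}(4) applied to $U_\omega^{-1}$.
\end{proof}

Now let $T$ be a string link with group~$\pi$, and let $\pi^{[q]}$ be the $q$th term of its lower central series. By Stallings' theorem~\cite{Sta}, $\pi/\pi^{[q]}$ is the free nilpotent group on $x_1,\dots,x_m$. The Milnor invariant $\mu_T(i_1\dots i_pj)$, of length $p+1$, is the coefficient of $X_{i_1}\cdots X_{i_p}$ in the Magnus expansion $x_i\mapsto1+X_i$ of a word representing $\ell_j$ modulo $\pi^{[q]}$, for $q>p$.

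\begin{proof}[Proof of Theorem~\ref{thm:LT}]
Take $\mu=1$ and $\zeta=1$, so that $L'$ is empty and $\rho=0$. The matrix $\Lambda_t$ is a rational function of $t$ which is regular at~$1$, and its kernel is that of~$Q_t$. By Theorem~\ref{thm:exact} and Corollary~\ref{cor:Lambda}, it suffices to show that its Taylor series is~\eqref{eq:Milnor}.

Fix $\mathbf u$. Every cocycle satisfies
\begin{equation}\label{eq:comm}
u(ghg^{-1}h^{-1})=(1-\omega(h))\,u(g)+(\omega(g)-1)\,u(h).
\end{equation}
By induction, $u(g)=O((t-1)^{q-1})$ for $g\in\pi^{[q]}$. Up to this error, we may replace $\ell_j$ by a word $W$ in the~$x_i$. Then $u(W)=\sum_k(\partial W/\partial x_k)\,u(x_k)$, with the Fox derivatives evaluated at $x_i=t$. Since $W-1=\sum_k(\partial W/\partial x_k)(x_k-1)$, the Magnus expansion of $\partial W/\partial x_k$ agrees with $\sum\mu_T(i_1\dots i_pkj)X_{i_1}\cdots X_{i_p}$ in degrees below $q-1$. Put $X_i=t-1$ and let $q$ tend to infinity.
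\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
Work over the local ring of $\Q[t^{\pm1}]$ at $t=1$. By Lemma~\ref{lem:adapted}(2), the twisted homology $H_1(X_T,\ast)$ is free on the~$x_j$. By~\eqref{eq:dLambda}, the matrix $(t-1)\Lambda_T(t)$ then presents $H_1(X_L,\ast)$, so its minors of size $m-1$ generate the ideal $(\Delta_L)$. Hence some minor of size $m-1$ of $\Lambda_T$ has order~$q$.

In the coordinates $\mathbf u$, the matrix $Q_t=U_t\Lambda_T(t)$ is bounded, and $U_t$ tends to the identity. So $Q_t$ has one zero eigenvalue, and its other eigenvalues are at least $c|t-1|^q$ in absolute value, for some $c>0$. For the second string link, the matrix~\eqref{eq:Milnor} differs from $\Lambda_T$ by $O((t-1)^{q+1})$. By~\eqref{eq:Q} and~\eqref{eq:dLambda}, its form differs from $Q_t$ by the same order. Thus $m-1$ of its eigenvalues have the same signs as the non-zero eigenvalues of~$Q_t$. The remaining one vanishes, because of the coboundary. Theorem~\ref{thm:exact} concludes the proof.
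\end{proof}

\section{Limits of signatures}\label{sec:limits}

We now keep only the leading term of $Q_\omega$, which turns out to be intrinsic.

\subsection{Proof of Theorem~\ref{thm:ineq}}\label{sub:ineq}

Choose an adapted tangle and write $r_j=r_{K_j}$. Along the sequence, $R_j(\omega)$ tends to~$r_j$. Consider the principal block of $Q_\omega$ given by the indices $j$ with $r_j$ infinite. By Lemma~\ref{lem:asymp}, it is a bounded perturbation of $\operatorname{diag}(R_j(\omega))$. So it is eventually invertible with signature $\sum\sgn r_j$, and its inverse tends to zero. Its Schur complement therefore tends to the Hermitian form
\[
Q^r(u,v)=\sum_{r_j\text{ finite}}\big(u(\ell_j)+r_ju(x_j)\big)\overline{v(x_j)}+B'(d(u),w(v)),
\]
defined on those cocycles in $Z_\zeta(X_T)$ which vanish on $x_j$ whenever $r_j$ is infinite.

The numbers $v(x_j)$ with $r_j$ finite and $w_j(v)$ with $j>n$ are coordinates on this space, and $B'$ is non-degenerate. So $u\in\ker Q^r$ if and only if $d(u)=0$ and $u(\ell_j)+r_ju(x_j)=0$ for all finite~$r_j$. Hence $\eta(Q^r)=\nu_r+1$.

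Next, let $W=Z_{\zeta'}(X_{L'})$. For $v\in W$, we have $Q^r(u,v)=B'(d(u),w(v))$, and the last $n'$ coordinates of $w(v)$ are arbitrary. Thus $W^\perp$ is defined by $d(u)=0$, that is, $W^\perp=Z_r$. This space contains $W$, and $Q^r$ restricts to $S_r$ on it. In particular $S_r$ is Hermitian, and $\sigma(Q^r)=\sigma(S_r)$ by Lemma~\ref{lem:lin}(2).

By Lemma~\ref{lem:lin}(1), we eventually have $|\sigma(Q_\omega)-s_r|\le\nu_r+1-\eta(Q_\omega)$, with equal parities. The theorem now follows from Theorem~\ref{thm:exact}.\qed

\subsection{Comparison with the earlier estimates}\label{sub:compare}

Recall that $\eta_L(\omega)\ge\rank A(L)$ on $\T^\mu_*$, see~\cite[Lemma~5.2]{CMP}. If $\mu=1$ and $\zeta=1$, then $Z_r=H^1(X_L;\C)$ and $S_r=\Lk_L$, so we recover~\eqref{eq:CMP1}.

Now let $\mu\ge2$, let $L_1=K$ be a knot, and fix $\omega'\in\T^{\mu-1}_*$. If $K$ is not resonant, then $s=0$ and $\nu=\eta_{L'}(\omega')$. If $K$ is resonant, the pairs $(u(m_K),u(\ell_K))$ with $u\in Z_\zeta(X_L)$ fill a line, by duality. The ratio $u(\ell_K)/u(m_K)$ is the slope $(K/L')(\omega')\in\mathbb R\cup\{\infty\}$ of~\cite{DFL}, and the cocycles with $u(m_K)=0$ are those of~$L'$. This gives the following statement.

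\begin{corollary}\label{cor:knot}
If $L_1=K$ is a resonant knot, with arbitrary linking numbers, then
\[
\Big|\lim_{\omega_1\to1^\pm}\sigma_L(\omega_1,\omega')-\sigma_{L'}(\omega')\mp\rho_K-\sgn\,(K/L')(\omega')\Big|\le\eta_{L'}(\omega')+\varepsilon-e(L).
\]
Here $\sgn\infty=0$, and $\varepsilon$ is $1$, $-1$ or $0$ according as the slope is $0$, $\infty$ or neither.\qed
\end{corollary}

For vanishing linking numbers, this gives the second case of~\cite[Theorem~1.6]{CMP}. Since $|s|+\varepsilon\le1$, we also obtain~\eqref{eq:CMP2}. The first case of~\cite[Theorem~1.6]{CMP} follows too, because $|\rho_K|+\tau_\ell(\omega')\le\sum_{K'\subset L'}|\lk(K,K')|-1$ when this sum is non-zero.

\begin{example}
Let $L$ be the torus link $T(2,2l)$, and let $\zeta=(1,e^{2\pi ik/l})$ with $0<k<l$. Here~\eqref{eq:CMP2} leaves an error of~$1$. The element $\ell_Km_K^l$ is central and has trivial character, so all cocycles vanish on it, and the slope is~$-l$. For $r\ne l$ we get $\nu_r=0$, and Theorem~\ref{thm:ineq} gives the exact value $\epsilon_1(l-2k)+\sgn(r-l)$. This agrees with the direct computation in~\cite[Section~2.2]{CMP}, including its dependence on the direction of approach.
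\end{example}

\section{Optimality of the estimates}\label{sec:optimal}

This section proves Theorem~\ref{thm:optimal}. The congruence, and the inequality when $\omega'$ is not exceptional, are contained in Theorem~\ref{thm:ineq}. We treat the case $\mu=1$ with Seifert matrices. We then introduce a modification of $L_1$, and apply it in the two remaining cases.

\subsection{The Levine-Tristram signature}

Let $\mu=1$, and consider a planar surface with $m$ boundary components. Its first homology is $\Z^m/(1,\dots,1)$. On it, $\Lk_L$ induces a form $V_0\oplus0_\nu$ with $\det V_0\ne0$. Add $\nu-e$ handles to the surface, and replace $\nu-e$ of the zero summands by blocks
\[
\begin{pmatrix}0&0&1\\0&k&1\\1&0&0\end{pmatrix},\qquad k=\pm1,
\]
where the last two basis vectors belong to a new handle. The skew-symmetrization of the resulting matrix is the intersection form. So it is the Seifert matrix of an embedding, obtained by twisting and linking bands. The boundary has linking matrix $\Lk_L$, since the Seifert form is unchanged on boundary classes. At each $\omega\ne1$, the summand $V_0$ contributes $\sigma(\Lk_L)$ to the signature. Each block contributes $k$ to the signature and nothing to the nullity. Choosing the signs $k$ with sum $\delta$ proves the theorem for $\mu=1$.

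\subsection{Adding handles}\label{sub:handles}

From now on $\mu\ge2$. Write $t=e^{i\theta}$ and $\omega_\theta=(t,\omega')$. Fix a tangle $T$ adapted to $\zeta=\omega_0$, and put $\pi=\pi_1(X_T)$. By Lemma~\ref{lem:asymp}, the matrix $Q(\theta)=Q_{\omega_\theta}$ is analytic at $\theta=0$. By Section~\ref{sub:ineq} and Theorem~\ref{thm:exact},
\begin{equation}\label{eq:line}
\sigma(Q(0))=s,\quad\eta(Q(0))=\nu+1,\quad\sigma(Q(\pm\theta))=s+\delta^\pm(L),\quad\eta(Q(\pm\theta))=e(L)+1
\end{equation}
for small $\theta>0$. Let $\phi\colon\pi\to\Z$ be the linking number with $L_1$, and let $\Gamma=\ker\phi\cap\ker\zeta$. For $g\in\Gamma$, let $\xi_g$ be the linear form $u\mapsto u(g)$ on $Z_\zeta(X_T)=\C^N$.

Let $\alpha\subset T$ be a small arc of color~$1$. Let $\Sigma$ be a connected oriented surface in the interior of the cylinder, with $\Sigma\cap T=\alpha$ and with a single boundary component $\widetilde\alpha\cup-\alpha$. Assume that a symplectic basis $g_1,h_1,\dots,g_p,h_p$ of $\Sigma$ represents elements of~$\Gamma$. Any elements of $\Gamma$ arise in this way, by attaching thin bands to a small disk.

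Let $\widetilde T$ be obtained from $T$ by replacing $\alpha$ with $\widetilde\alpha$, and let $\widetilde L$ be its closure. Neither $T'$ nor the linking numbers change, so $\widetilde T$ is adapted to~$\zeta$. Denote its matrix by $\widetilde Q(\theta)$.

\begin{lemma}\label{lem:handles}
\begin{enumerate}
\item For any $g_j,h_j\in\Gamma$, one can choose $\Sigma$ so that
\[
\widetilde Q(\theta)=Q(\theta)+i\theta\sum_j\big(\xi_{g_j}\otimes\overline\xi_{h_j}-\xi_{h_j}\otimes\overline\xi_{g_j}\big)+O(\theta^2).
\]
For small $\theta\ne0$, every cocycle in $\ker Q(\theta)$ which vanishes on all $g_j$ and $h_j$ lies in $\ker\widetilde Q(\theta)$.
\item For any $h_j\in\Gamma$ and $k_j\in\Z$, one can choose $\Sigma$, with all $g_j$ trivial in~$\pi$, so that
\[
\widetilde Q(\theta)=Q(\theta)+\theta^2\sum_jk_j\,\xi_{h_j}\otimes\overline\xi_{h_j}+O(\theta^3).
\]
\end{enumerate}
In both cases, $\widetilde L$ has the same $s$ and $\nu$ as~$L$.
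\end{lemma}

\begin{proof}
Let $Y$ be the exterior of $T\cup\Sigma$. Its boundary is the connected sum of $\partial X_T$ with the double $\widehat\Sigma=\Sigma^+\cup\Sigma^-$. The tangles $T$ and $\widetilde T$ induce the same character $\omega_\theta$ on $\pi_1(Y)$, and it is trivial on the summand~$\widehat\Sigma$. So each $u\in Z_{\omega_\theta}(Y)$ restricts to a homomorphism on $H_1(\widehat\Sigma)$, and defines two classes $u^\pm\in H^1(\Sigma;\C)$.

Up to homotopy, $X_T$ is obtained from $Y$ by folding $\Sigma^+$ onto $\Sigma^-$ along~$\widetilde\alpha$, and $X_{\widetilde T}$ by folding along~$\alpha$. The paths from $\Sigma^+$ to $\Sigma^-$ around these two arcs differ by a meridian of color~$1$. Hence, for a suitable labeling of the two sides,
\[
Z_{\omega_\theta}(X_T)=\{u\in Z_{\omega_\theta}(Y)\mid u^+=u^-\},\qquad Z_{\omega_\theta}(X_{\widetilde T})=\{u\in Z_{\omega_\theta}(Y)\mid u^+=t\,u^-\}.
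\]
These spaces coincide for $\theta=0$. A cocycle with $u^\pm=0$ lies in both, which gives the claim on kernels, as both kernels are defined by $d=0$.

Let $\theta\ne0$, $u\in Z_{\omega_\theta}(X_{\widetilde T})$ and $v\in Z_{\omega_\theta}(X_T)$. Add the auxiliary strand as in Lemma~\ref{lem:Green}. The cup product of $u$ and $v$ vanishes on $[\partial Y]$. By~\eqref{eq:polar}, the two punctured disks contribute $(\widetilde Q(\theta)-Q(\theta))(w(u),w(v))$. The summand $\widehat\Sigma$ contributes the difference of the cup products on $\Sigma^+$ and $\Sigma^-$. The rest of the boundary is acyclic. Therefore
\begin{equation}\label{eq:diff}
(\widetilde Q(\theta)-Q(\theta))(w(u),w(v))=\pm(t-1)\sum_j\Big(u(g_j^-)\overline{v(h_j)}-u(h_j^-)\overline{v(g_j)}\Big),
\end{equation}
with a sign that only depends on orientation conventions. For fixed $w(u)$ and $w(v)$, the values of $u$ and $v$ are analytic in $\theta$, by Lemma~\ref{lem:adapted}(2). This proves~(1), after exchanging each $g_j$ with $h_j$ if the sign is negative.

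For (2), attach tubes along the $h_j$ to the positive side of a small disk, and let $g_j$ be the meridian of the $j$th tube. Then $g_j^-$ bounds a disk in~$Y$. Present this surface as a disk with bands, and insert $k_j$ full twists in the band of~$g_j$. This does not change~$Y$. It adds to the class of $g_j^-$ in $H_1(\widehat\Sigma)$ the multiple $\pm k_j$ of the meridian of that band, and this meridian is $\pm(h_j^+-h_j^-)$. Hence $u(g_j^-)=\pm k_j(t-1)u(h_j^-)$, while $v(g_j)=0$. With the appropriate direction of twisting, \eqref{eq:diff} gives~(2).

The last claim follows from $\widetilde Q(0)=Q(0)$ and~\eqref{eq:line}.
\end{proof}

\subsection{The non-exceptional case}

Assume that $\omega'$ is not exceptional, so that there is $x\in\pi$ with $\im\zeta(x)>0$. Let $\delta$ and $e\le e(L)$ be as in Theorem~\ref{thm:optimal}. We first find curves along which handles can be added while keeping the nullity at least~$e$.

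Let $\mathcal R=\Z[\omega_2^{\pm1},\dots,\omega_\mu^{\pm1}][t^{\pm1}]$, with $t$ an indeterminate. Its localization $\mathcal O$ at the prime $(t-1)$ is a discrete valuation ring. By the proof of Lemma~\ref{lem:adapted}(2), the $\mathcal O$-valued cocycles on $\pi$ form a free module $\mathcal Z$, with coordinates $u(x_1),\dots,u(x_N)$. The submodule $\ker d$ is a direct summand of rank $e(L)+1$. It contains $\beta$, whose last coordinate $t_N-1$ is a unit. Choose a direct summand $\mathcal P\subset\ker d$ of rank $e+1$ containing~$\beta$. It specializes to subspaces $\mathcal P_\theta\subset\ker Q(\theta)$ of dimension $e+1$ for all small~$\theta$; for $\theta=0$, the inclusion holds by continuity.

The evaluations at elements of $[\pi,\pi]$ form an $\mathcal R$-submodule of the dual of~$\mathcal Z$, since $u(gh)=u(g)+u(h)$ and $u(ygy^{-1})=\omega_\theta(y)u(g)$ for $g,h\in[\pi,\pi]$. By~\eqref{eq:comm}, applied to $x_N$ and $x_j$ for $j<N$, this submodule spans the annihilator of $\beta$ over~$\mathcal O$. Clearing denominators, we see that every element of the annihilator of $\mathcal P$ is a unit multiple of such an evaluation. So there are $g_1,\dots,g_{\nu-e}\in[\pi,\pi]$, on which $\mathcal P$ vanishes, such that the $\xi_{g_j}$ are coordinates on $\ker Q(0)/\mathcal P_0$.

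Apply Lemma~\ref{lem:handles}(1) with $h_j=xg_j^{k_j}x^{-1}$. Then $\xi_{h_j}=k_j\zeta(x)\xi_{g_j}$, so
\[
\widetilde Q(\theta)=Q(\theta)+2\theta\,\im\zeta(x)\sum_jk_j\,\xi_{g_j}\otimes\overline\xi_{g_j}+O(\theta^2),
\]
and $\mathcal P_\theta\subset\ker\widetilde Q(\theta)$. Restrict $\widetilde Q(\theta)$ to a fixed complement of $\mathcal P_0$, which is also a complement of $\mathcal P_\theta$ for small~$\theta$. If the $|k_j|$ are equal and large, the derivative at $0$ is non-degenerate on the kernel of this restriction, with signature $\sum_j\sgn k_j$. By Lemma~\ref{lem:lin}(3) and~\eqref{eq:line}, we get $e(\widetilde L)=e$ and $\delta^\pm(\widetilde L)=\pm\sum_j\sgn k_j$. The signs of the $k_j$ are arbitrary, so the theorem holds in this case.

\subsection{The exceptional case}

Finally, let $\omega'=(-1,\dots,-1)$. Let $M$ be obtained from $X_L$ by filling the torus of each resonant component along its Seifert longitude $m_K^{r_K}\ell_K$. Both $\phi$ and $\zeta$ descend to $\pi_1(M)$. By Section~\ref{sub:ineq}, we have $\ker Q(0)=Z_\zeta(M)$, so that $\nu=\dim H^1(M;\C^\zeta)$.

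Take a connected Seifert surface for $L_1$ which is transverse to~$L'$. Intersecting it with $X_L$ and capping it off in the filled tori gives a surface $F\subset M$ dual to~$\phi$. Each component $\gamma$ of $\partial F$ is a meridian of $L'$ or the Seifert longitude of a non-resonant component, so $\zeta(\gamma)=-1$. We put the base point in $F$, and join it to each $\gamma$ within~$F$.

\begin{definition}\label{def:kappa}
Let $\mathcal H$ be the group of cocycles in $Z_\zeta(M)$ which take integer values on $\ker\phi$. We define $\kappa$ as the rank of the bilinear form
\[
\mathcal H/2\mathcal H\times\mathcal H/2\mathcal H\longrightarrow\Z/2,\qquad(u,v)\longmapsto\sum_{\gamma\subset\partial F}u(\gamma)v(\gamma).
\]
\end{definition}

Let $y$ be a meridian of $L'$. The identity $u(gyg^{-1})=2u(g)+\zeta(g)u(y)$ shows that $2u$ is integer-valued for each $u\in\mathcal H$. Conversely, $\mathcal H$ contains all integer-valued cocycles. So the image $\overline{\mathcal H}$ of $\mathcal H$ in $H^1(M;\Q^\zeta)$ is a lattice of rank~$\nu$. Normalizing cocycles by $u(y)=0$, we see that $\overline{\mathcal H}$ consists exactly of the classes taking integer values on~$\Gamma$. The forms $\xi_g$ with $g\in\Gamma$ constitute a group, and we have just shown that its dual lattice is~$\overline{\mathcal H}$. Hence
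\begin{equation}\label{eq:dual}
\operatorname{Hom}(\overline{\mathcal H},\Z)=\{\xi_g\mid g\in\Gamma\}.
\end{equation}

Both $\partial M$ and $\partial F$ are $\Q^\zeta$-acyclic. So there is a skew-symmetric form on $H^1(M;\Q^\zeta)$ given by
\[
\psi(u,v)=(u\cup v)[F,\partial F]=(\phi\cup u\cup v)[M,\partial M].
\]

\begin{lemma}\label{lem:psi}
\begin{enumerate}
\item On $\mathcal H$, the form $2\psi$ is integer-valued, and reduces modulo $2$ to the form of Definition~\ref{def:kappa}. In particular, $\kappa$ is even, independent of~$F$, and at most $\rank\psi$.
\item The restriction of $\dot Q(0)$ to $\ker Q(0)$ has signature zero, and the same rank as~$\psi$.
\item Passing from $L$ to $\widetilde L$ as in Section~\ref{sub:handles} adds $\pm\sum_j\xi_{g_j}\wedge\xi_{h_j}$ to $\psi$, with a universal sign, and preserves~$\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Elements $u,v\in\mathcal H$ restrict to integer-valued cocycles on~$F$. On each $\gamma\subset\partial F$, the cocycle $2u$ is the coboundary of the integer $b_\gamma=-u(\gamma)$. So $(2u,b)$ defines a class in $H^1(F,\partial F;\Z^\zeta)$ lifting $2u$, whose product with $v$ is the integer $2\psi(u,v)$. Modulo $2$, this class is the image of $b\in H^0(\partial F;\Z/2)$ under the connecting homomorphism. Its product with $v$ is thus $\sum_\gamma b_\gamma v(\gamma)$ modulo~$2$.

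(2) Since $\omega_{-\theta}=\overline{\omega_\theta}$, we have $Q(-\theta)=\overline{Q(\theta)}$. So $Q(0)$ is real and $\dot Q(0)$ is purely imaginary. In a real basis of $\ker Q(0)$, the restriction of $\dot Q(0)$ is a purely imaginary Hermitian matrix, and has signature zero.

A vector $u_0\in\ker Q(0)$ lies in the kernel of this restriction if and only if it extends to a solution $u=u_0+\theta u_1$ of $Q(\theta)(u,\cdot)\equiv0\pmod{\theta^2}$. Put $f_j=d_j(u)/(1-t_j)$. The coefficient of $\overline w_j$ in $Q(\theta)(u,\cdot)$ is $f_j+\sum_{i<j}(1-t_i)f_i$. So the equation says that all the $f_j$ vanish modulo~$\theta^2$. For $j>n$, this means $u(x_j)=u(y_j)$. For $j\le n$, equation~\eqref{eq:long} also holds for the Seifert longitude $x_j^{r_j}\ell_j$, whose character is trivial, and gives $f_j=c_j\,u(x_j^{r_j}\ell_j)$. The solutions are therefore the cocycles of $\pi_1(M)$ with values in $\C[\theta]/(\theta^2)$, for the action $g\mapsto\zeta(g)(1+i\theta\phi(g))$.

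The obstruction to extending $u_0$ to such a cocycle is the Bockstein class $i\,\phi\cup u_0\in H^2(M;\C^\zeta)$. By Poincar\'e duality, it vanishes if and only if $\psi(u_0,\cdot)=0$. So the two forms have the same kernel in $Z_\zeta(M)$, and the same rank.

(3) The spaces $Z_\zeta(M)=\ker Q(0)$ and $Z_\zeta(\widetilde M)=\ker\widetilde Q(0)$ coincide inside $Z_\zeta(Y)$, and so do the two lattices~$\mathcal H$. Since $\phi$ vanishes on the bands of~$\Sigma$, we may choose the Seifert surface of $L_1$ so that it meets $\Sigma$ only in~$\alpha$. Its union with $\Sigma$ is a Seifert surface for $\widetilde L_1$. The cup product on the resulting surface is the sum of those on $F$ and on $\Sigma$, which gives the formula. The form $2\psi$ changes by even integers on~$\mathcal H$, so $\kappa$ is preserved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:optimal} in the exceptional case]
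By Lemma~\ref{lem:lin}(3), $Q(\theta)$ is congruent to a sum $H_0(\theta)\oplus\theta H_1(\theta)$. By~\eqref{eq:line}, the matrix $H_1(\pm\theta)$ has signature $\pm\delta^\pm(L)$ and nullity $e(L)+1$ for small $\theta>0$. By Lemma~\ref{lem:psi}(2), $H_1(0)$ has signature zero and nullity $\nu+1-\rank\psi$. Lemmas~\ref{lem:lin}(1) and~\ref{lem:psi}(1) now give
\[
|\delta^\pm(L)|+e(L)\le\nu-\rank\psi\le\nu-\kappa .
\]

For the converse, we first reduce the rank of $\psi$ to~$\kappa$. An alternating form of rank $\kappa$ over $\Z/2$ is a sum of $\kappa/2$ decomposable forms. Lifting these to $\overline{\mathcal H}$, we can write $2\psi=\psi_0+2\psi_1$, where $\psi_0$ and $\psi_1$ are integral alternating forms and $\rank\psi_0\le\kappa$. By~\eqref{eq:dual}, $\psi_1$ is a sum of forms $\xi_g\wedge\xi_h$ with $g,h\in\Gamma$. So Lemma~\ref{lem:psi}(3) allows us to replace $\psi$ by $\psi_0/2$, without changing $L'$, the linking numbers, $s$, $\nu$ or~$\kappa$. We may thus assume that $\rank\psi=\kappa$.

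Now restrict $Q(\theta)$ to a fixed complement of the coboundary of~$\zeta$. This only removes one zero eigenvalue. For this restriction, $\ker H_1(0)$ has dimension $\nu-\kappa$. By~\eqref{eq:dual}, there are $h_1,\dots,h_{\nu-\kappa}\in\Gamma$ such that the $\xi_{h_j}$ are coordinates on this kernel. Apply Lemma~\ref{lem:handles}(2). By Lemma~\ref{lem:lin}(3), it preserves $H_1(0)$ and adds $\sum_jk_j\,\xi_{h_j}\otimes\overline\xi_{h_j}$ to $\dot H_1(0)$. If the $|k_j|$ are equal and large, the new derivative is non-degenerate on $\ker H_1(0)$, with signature $\sum_j\sgn k_j$. We apply Lemma~\ref{lem:lin}(3) once more, this time to $H_1$, and recall that $\sigma(H_1(0))=0$. This gives $e(\widetilde L)=0$ and $\delta^+(\widetilde L)=\delta^-(\widetilde L)=\sum_j\sgn k_j$. Since the signs are arbitrary, the proof is complete.
\end{proof}

\begin{example}\label{ex:kappa}
Let $L'$ be the ordered unlink with an odd number $p$ of components, and let $L_1=K$ be any knot having linking number $1$ with each of them. At $\omega'=(-1,\dots,-1)$, the knot $K$ is not resonant. We have $\sigma_{L'}=\rho_K=s=0$ and $\nu=p-1$. All cocycles factor through the free group $\pi_1(X_{L'})$, so their values $u_1,\dots,u_p$ on its generators identify $\mathcal H$ with $\Z^p$. The form of Definition~\ref{def:kappa} is
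\[
\sum_iu_iv_i+\Big(\sum_iu_i\Big)\Big(\sum_iv_i\Big),
\]
which has rank $\kappa=p-1$. Hence $e(L)=0$, and both limits of $\sigma_L(\omega_1,-1,\dots,-1)$ vanish, for every such~$K$. The estimate~\eqref{eq:CMP2} only bounds them by $p-1$. By contrast, for any other $\omega'$ with $\omega_2\cdots\omega_{p+1}\ne1$, each of the values $1-p,3-p,\dots,p-1$ of $\delta^+$ is attained by some~$K$.
\end{example}

\end{document}
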